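\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{titlesec}
\usepackage{hyperref}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\sfk}{\mathfrak{s}}
\newcommand{\spinc}{\text{spin}^\text{c}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{subthm}{Theorem}
\renewcommand{\thesubthm}{B\arabic{subthm}}

\titleformat{\section}{\Large\bfseries\filcenter}{\thesection.}{1em}{}

\title{Fractional Dehn twists, and the braid index of L-space knots}
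\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if an L-space knot is the closure of an $n$-braid with fractional Dehn twist coefficient greater than two, then its braid index and bridge index both equal $n$, and $n$ can be read from its Alexander polynomial. In every genus, knot Floer homology detects $T(2,2g+1)$ among closures of such braids. We obtain these results by transporting the transverse invariant across a blow-up of the braid axis, in $\spinc$ structures other than the canonical one. The same construction applies to all knots, and bounds the twisting of every braid representative by the rank and by the thickness of knot Floer homology.
\end{abstract}

\section{Introduction}

An L-space knot is a knot with a non-trivial surgery whose Heegaard Floer homology is as small as possible. In $S^3$, these knots are classified in genus one \cite{Ghi} and genus two \cite{FRW}, and Reinoso \cite{Rei} classified the genus-two examples in the Poincar\'e sphere. The genus-two arguments convert the monodromy into a 5-braid, bound its fractional Dehn twist coefficient, and enumerate train track maps. No such enumeration is available in higher genus, where results rely on further hypotheses, such as braid index three \cite{LV} or a lens space surgery \cite{Guo,SS}. Even the simplest general question is open: does knot Floer homology detect $T(2,2g+1)$? Here we study what Floer homology says, in any genus, about the twisting of a braid whose closure is the knot itself.

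Torus knots suggest what to expect. For $2\leq n<q$, the Alexander polynomial of $T(n,q)$ begins $t^g-t^{g-1}+t^{g-n}$, so its third term records the braid index. Krishna and Morton \cite{KM} showed that this persists for positive braids containing a full twist, and conjectured that bridge index equals braid index for L-space knots. We replace positivity by a condition on the fractional Dehn twist coefficient $c(\beta)$ which does not depend on the number of strands.

\begin{mainthm}\label{thm:lspace}
Let $K\subset S^3$ be an L-space knot of genus $g$ which is the closure of an $n$-braid $\beta$ with $c(\beta)>2$. Then the braid index and the bridge index of $K$ both equal $n$, and
$$\Delta_K(t)=t^g-t^{g-1}+t^{g-n}+(\text{lower order terms}).$$
\end{mainthm}

Neither hypothesis can be dropped. For arbitrary knots, Feller and Hubbard \cite{FH} proved that $c(\beta)>n-1$ forces the braid index to be $n$, and they gave non-minimal $n$-braids with $c(\beta)=n-2$. So no threshold independent of $n$ works for all knots. For L-space knots, the threshold cannot be lowered below $3/2$; see subsection \ref{sec:sharp}.

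Theorem \ref{thm:lspace} comes from a statement about all knots. Write $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ for the full twist, and $\widehat\theta(\beta)$ for the transverse invariant of the closure of $\beta$ in knot Floer homology.

\begin{defn}
Let $\beta$ be a braid on $n\geq2$ strands whose closure is a knot, and let $m\geq0$. We call $\beta$ \textit{$m$-twisted} if $\widehat\theta(\Delta^{-2m}\beta)\neq0$.
\end{defn}

By a theorem of Plamenevskaya \cite{Pla}, $\beta$ is $m$-twisted whenever $c(\beta)>m+1$. It is also $m$-twisted whenever $\Delta^{-2m}\beta$ is quasipositive. Below, $sl(\beta)$ is the exponent sum of $\beta$ minus $n$, and coefficients are in $\ff=\zz/2\zz$.

\begin{mainthm}\label{thm:classes}
Let $K$ be the closure of an $m$-twisted $n$-braid $\beta$. Then
$$\HFK_{-2j}\Big(K,\ \tfrac{sl(\beta)+1}{2}-jn\Big)\neq0\qquad\text{for }j=0,1,\dots,m.$$
\end{mainthm}

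The case $j=0$ amounts to the nonvanishing of $\widehat\theta(\beta)$. The other classes are spaced exactly like the leading even generators for the torus knot $T(n,mn+1)$, however complicated $\beta$ may be.

Let $r(K)$ be the rank of $\HFK(K)$. Let $th(K)$ be its \textit{thickness}: the difference between the largest and smallest values of $A-M$ on its support, where $A$ and $M$ are the Alexander and Maslov gradings.

\begin{cor}\label{cor:bounds}
If a knot $K$ is the closure of a braid $\beta$ on $n\geq2$ strands, then
$$|c(\beta)|\leq2+\frac{r(K)-1}{2},\qquad |c(\beta)|\leq 2+\frac{2g(K)}{n},\qquad\text{and, if }n\geq3,\qquad |c(\beta)|\leq2+\frac{th(K)}{n-2}.$$
\end{cor}
\begin{proof}
Replacing $\beta$ by $\beta^{-1}$ mirrors and reverses $K$, so assume $c(\beta)>2$. Put $m=\lceil c(\beta)\rceil-2$. Then $\beta$ is $m$-twisted and $c(\beta)\leq m+2$. Theorem \ref{thm:classes} gives $m+1$ independent classes of even Maslov grading. Since $\HFK(K)$ has total Euler characteristic 1, we get $r(K)\geq2m+1$. The Alexander gradings of these classes lie in $[-g(K),g(K)]$ and span an interval of length $mn$. Their values of $A-M$ span an interval of length $m(n-2)$.
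\end{proof}

\begin{cor}\label{cor:thin}
If a knot of thickness zero is the closure of a braid with $|c(\beta)|>2$, then $\beta$ has two strands. In particular:
\begin{itemize}
\item Knot Floer homology detects $T(2,2g+1)$, for every $g$, among closures of braids with $|c(\beta)|>2$.
\item Every braid on at least three strands which closes to a quasi-alternating knot has $|c(\beta)|\leq2$.
\end{itemize}
\end{cor}
\begin{proof}
The first sentence is the last inequality of Corollary \ref{cor:bounds}. The knots $T(2,2g+1)$ and all quasi-alternating knots have thickness zero \cite{MO}, and knot Floer homology distinguishes the knots that are closures of 2-braids.
\end{proof}

Thickness is a lower bound for Turaev genus \cite{Low}, so the Turaev genus of $K$ is at least $(n-2)(|c(\beta)|-2)$ as well.

These results fall short of the question we began with: we do not prove that knot Floer homology detects $T(2,2g+1)$ among all knots. We show only that every braid representative of a counterexample would satisfy $|c(\beta)|\leq2$.

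The first inequality of Corollary \ref{cor:bounds} is a knot Floer analogue of the bound of Hedden and Mark \cite{HM} for open books, which is the bound used in \cite{Rei}. The second should be compared with Ito's inequality \cite{Ito}, whose leading term is $4g/(n+2)$. Binns and Hubbard \cite{BH} have related rank bounds for fibered links and for annular invariants, where the binding or axis is kept as part of the data. The idea of comparing a braid with a torus knot through a cobordism appears in \cite{FK} and \cite{FH}, using the concordance invariant $\Upsilon$. The threshold obtained there grows with $n$. We get a uniform threshold by following an individual homology class, which need not be visible to any concordance invariant.

\subsection{Outline of the argument for Theorem \ref{thm:classes}}\label{sec:outline}

Let $J$ be the closure of $\alpha=\Delta^{-2m}\beta$. Attaching $(-1)$-framed 2-handles along $m$ copies of the braid axis adds $m$ full twists, and gives a cobordism from $J$ to $K$ in a negative definite 4-manifold. We choose $m+1$ $\spinc$ structures on it, which give maps $G_0,\dots,G_m$ from $\HFK(J)$ to $\HFK(K)$. Since $\widehat\theta(\alpha)\neq0$, there is a class $x\in\HFK(J)$ on which $\widehat\theta(\alpha)$ evaluates to 1. The classes of Theorem \ref{thm:classes} are the $G_j(x)$, up to the symmetry of knot Floer homology.

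To see that these classes are non-zero, we add positive crossings to $\alpha$ until it closes to a torus knot $T(n,Nn+1)$. The same crossings turn $K$ into $T(n,(N+m)n+1)$. By naturality of the transverse invariant, the first of these cobordisms takes $x$ to an extremal generator. The crossings are added away from the axis, so they commute with the 2-handles. This reduces the problem to computing the maps $G_j$ between two torus knots, where gradings determine the answer.

The torus knot computation is Theorem \ref{thm:torus}, in Section \ref{sec:torus}. The reduction to it is Theorem \ref{thm:general}, in Section \ref{sec:general}. Section \ref{sec:background} states the results we quote, and deduces Theorem \ref{thm:lspace} from Theorem \ref{thm:classes}.

\section{Background and setup for the proof of Theorem \ref{thm:classes}}\label{sec:background}

\subsection{Braids and fractional Dehn twists}

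Throughout, $n\geq2$. We write $\widehat\beta$ for the closure of $\beta\in B_n$, and $\delta=\sigma_1\cdots\sigma_{n-1}$, so that $\Delta^2=\delta^n$ is central. The fractional Dehn twist coefficient $c:B_n\to\mathbb{Q}$ measures the rotation of the Nielsen--Thurston representative of $\beta$ along the boundary of the disk. It is a conjugacy invariant and satisfies
$$c(\Delta^{2k}\beta)=k+c(\beta),\qquad c(\beta^{-1})=-c(\beta);$$
see \cite{Mal}. Counting letters gives $sl(\Delta^{2k}\beta)=sl(\beta)+kn(n-1)$. We also use Garside's observation that for any $\beta\in B_n$, the braid $\Delta^{2N}\beta$ is a positive word in the $\sigma_i$ when $N$ is large.

\subsection{Floer-theoretic input, and Theorem \ref{thm:lspace} from Theorem \ref{thm:classes}}\label{sec:floer}

The knot Floer complex $\CFK(K)$ is a free complex over $\ff[U,V]$ with a bigrading $\gr=(\gr_w,\gr_z)$. The variables $U$ and $V$ have bidegrees $(-2,0)$ and $(0,-2)$, and the differential has bidegree $(-1,-1)$. Setting $U=V=0$ and taking homology gives $\HFK(K)$, with
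$$M=\gr_w,\qquad A=\tfrac12(\gr_w-\gr_z).$$
As a bigraded vector space, $\HFK(K)$ is unchanged by exchanging $\gr_w$ and $\gr_z$. Mirroring $K$ dualizes $\HFK(K)$ and negates both gradings.

\begin{thm}[\cite{OS}]\label{thm:stair}
Let $K$ be a knot of genus $g$ with a positive L-space surgery. Then $\Delta_K(t)=\sum_{i=0}^{2\ell}(-1)^it^{a_i}$ with $g=a_0>a_1>\dots>a_{2\ell}=-g$. The complex $\CFK(K)$ is homotopy equivalent to the \textit{staircase} with basis $z_0,\dots,z_{2\ell}$, where $A(z_i)=a_i$, $\gr_w(z_0)=0$, and
$$\partial z_{2i}=0,\qquad\partial z_{2i+1}=U^{a_{2i}-a_{2i+1}}z_{2i}+V^{a_{2i+1}-a_{2i+2}}z_{2i+2}.$$
\end{thm}

We call the $z_{2i}$ the \textit{even generators}. Both of their gradings are even, and both gradings of the other generators are odd. The formula for $\partial$ gives
\begin{equation}\label{eq:stair}
\gr(z_{2i+2})=\gr(z_{2i})+\big(-2(a_{2i}-a_{2i+1}),\ 2(a_{2i+1}-a_{2i+2})\big).
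\end{equation}
Because $\Delta_K$ is symmetric, $\gr(z_{2\ell-i})$ is obtained from $\gr(z_i)$ by exchanging its two entries.

Juh\'asz, Miller and Zemke bounded the bridge index by the torsion order of knot Floer homology. For staircases, their bound reads as follows.

\begin{thm}[\cite{JMZbridge}]\label{thm:bridge}
In the setting of Theorem \ref{thm:stair}, the bridge index of $K$ is at least $1+\max_i(a_i-a_{i+1})$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:lspace} from Theorem \ref{thm:classes}]
As $c(\beta)>2$, the braid $\beta$ is 1-twisted, by Theorem \ref{thm:theta}(2) below. Put $a=(sl(\beta)+1)/2$. Theorem \ref{thm:classes} gives non-zero classes with $(M,A)=(0,a)$ and $(M,A)=(-2,a-n)$.

Every generator of a staircase has $M\leq0$, so the mirror of a staircase has no class with $M=-2$. Hence the L-space surgery on $K$ is positive, and Theorem \ref{thm:stair} applies to $K$. By \eqref{eq:stair}, the Maslov gradings of the even generators strictly decrease from $0$ through even integers. The two classes must therefore be $z_0$ and $z_2$. This gives $a=g$ and $a_2=g-n$, and \eqref{eq:stair} then gives $a_0-a_1=1$. So $\Delta_K$ has the stated form.

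Finally, $a_1-a_2=n-1$, so the bridge index is at least $n$ by Theorem \ref{thm:bridge}. The bridge index is at most the braid index, which is at most $n$.
\end{proof}

\begin{rem}\label{rem:twisted}
The proof used only that $\beta$ is 1-twisted. Thus Theorem \ref{thm:lspace} also holds when $\Delta^{-2}\beta$ is quasipositive, which includes the twist positive L-space knots of \cite{KM}. If $\beta$ is $m$-twisted with $m\geq1$, the same argument shows that $sl(\beta)=2g-1$ and that the first $2m+1$ terms of $\Delta_K$ are
$$t^g-t^{g-1}+t^{g-n}-t^{g-n-1}+\dots+t^{g-mn}.$$
\end{rem}

\subsection{Cobordism maps and the transverse invariant}

In this paper, a \textit{decorated cobordism} $(W,\Sigma)$ from $(S^3,K_0)$ to $(S^3,K_1)$ consists of a connected 4-dimensional cobordism $W$, a connected oriented surface $\Sigma\subset W$ from the knot $K_0$ to the knot $K_1$, and two arcs from $K_0$ to $K_1$ dividing $\Sigma$ into a $w$-region and a $z$-region. We use the following parts of Zemke's theory.

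\begin{thm}[\cite{Zem1,Zem2}]\label{thm:tqft}
A decorated cobordism $(W,\Sigma)$ and a $\spinc$ structure $\sfk$ on $W$ determine a homogeneous $\ff[U,V]$-linear chain map $F_{W,\Sigma,\sfk}:\CFK(K_0)\to\CFK(K_1)$, well defined up to chain homotopy.
\begin{enumerate}
\item The map depends only on the diffeomorphism type of $(W,\Sigma,\sfk)$ rel boundary. If $(W,\Sigma)$ is cut into two decorated cobordisms along a 3-sphere, the map is the composite of the maps for the two pieces.
\item If $\Sigma$ is an annulus, the map has bidegree
$$\left(\frac{c_1(\sfk)^2-2\chi(W)-3\sigma(W)}{4},\ \frac{c_1(\sfk-PD[\Sigma])^2-2\chi(W)-3\sigma(W)}{4}\right).$$
\item If $\Sigma$ is an annulus and $b_1(W)=b_2^+(W)=0$, the map induces an isomorphism on homology after $U$ and $V$ are inverted.
\end{enumerate}
\end{thm}

Setting $U=V=0$ gives maps on $\HFK$, which we denote by the same symbols. They agree with the maps of Juh\'asz, and turning a cobordism around dualizes them \cite{Juh,JZ}.

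The closure of a braid $\alpha$ is a transverse link. When it is a knot, its transverse invariant $\widehat\theta(\alpha)$ lies in the knot Floer homology of the mirror \cite{OST}, and agrees with the braid invariant of \cite{BVV}. We regard $\widehat\theta(\alpha)$ as a linear functional on $\HFK(\widehat\alpha)$.

Given a positive word $P\in B_n$, inserting its letters one at a time gives a surface $\Sigma_P\subset[0,1]\times S^3$ from $\widehat\alpha$ to $\widehat{\alpha P}$, with one band for each letter. This surface is disjoint from $[0,1]\times\nu$, where $\nu$ is a fixed tubular neighborhood of the braid axis.

\begin{thm}\label{thm:theta}
Let $\alpha\in B_n$ close to a knot.
\begin{enumerate}
\item (\cite{OST}) The functional $\widehat\theta(\alpha)$ is supported in the bigrading $\gr=(-sl(\alpha)-1,\ 0)$.
\item (\cite{Pla,Bal}) If $c(\alpha)>1$, or if $\alpha$ is quasipositive, then $\widehat\theta(\alpha)\neq0$.
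\item (\cite{JMZtrans}) If $P$ is a positive word and $\alpha P$ closes to a knot, then $\Sigma_P$ has a decoration whose map $F_P:\HFK(\widehat\alpha)\to\HFK(\widehat{\alpha P})$ satisfies
$$\widehat\theta(\alpha P)\circ F_P=\widehat\theta(\alpha).$$
\end{enumerate}
\end{thm}

Part (3) is the dual form of the naturality theorem of \cite{JMZtrans} for ascending surfaces with positive critical points, applied to $\Sigma_P$. The decoration is one in which one of the two regions is a rectangle.

\section{Torus knots}\label{sec:torus}

We begin by defining the maps $G_j$ for an arbitrary braid. We then compute them in the one case we need.

\subsection{Blowing up the braid axis}

Let $W$ be obtained from $[0,1]\times S^3$ by attaching $(-1)$-framed 2-handles along $m$ parallel, mutually unlinked copies of the braid axis inside $\{1\}\times\nu$. Then $W\cong([0,1]\times S^3)\#m\overline{\mathbb{CP}}{}^2$. In particular, $b_1(W)=b_2^+(W)=0$, $\chi(W)=m$ and $\sigma(W)=-m$.

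Each surgery adds a right-handed full twist to any closed braid about the axis. So, for any $\gamma\in B_n$ which closes to a knot, $C=[0,1]\times\widehat\gamma$ is an annulus in $W$ from $\widehat\gamma$ to $\widehat{\Delta^{2m}\gamma}$. We decorate it with two vertical arcs. Let $E_1,\dots,E_m$ be the exceptional classes, oriented so that $[C]\cdot E_i=n$.

For $0\leq j\leq m$, let $\sfk_j$ be the $\spinc$ structure on $W$ with
$$\langle c_1(\sfk_j),E_i\rangle=\begin{cases}2n-3&i\leq j,\\2n-1&i>j.\end{cases}$$
We write $G_j^\gamma=F_{W,C,\sfk_j}$.

\begin{lem}\label{lem:degree}
The map $G_j^\gamma$ has bidegree $\big(-mn(n-1)+2j(n-1),\ -2j\big)$.
\end{lem}
\begin{proof}
We have $-2\chi(W)-3\sigma(W)=m$. So, in Theorem \ref{thm:tqft}(2), a $\spinc$ structure whose first Chern class evaluates to $b_i$ on $E_i$ contributes $\sum_i(1-b_i^2)/4$.

For $\sfk_j$, the summand is $-(n-1)(n-2)$ when $i\leq j$ and $-n(n-1)$ when $i>j$. These two values differ by $2(n-1)$, which gives the first entry. The class $c_1(\sfk_j-PD[C])=c_1(\sfk_j)-2PD[C]$ evaluates to $-3$ on $E_i$ when $i\leq j$, and to $-1$ otherwise. The summands are then $-2$ and $0$, which gives the second entry.
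\end{proof}

\subsection{The maps between staircases}

For $k\geq1$, let $T_k=T(n,kn+1)$ be the closure of $\delta^{kn+1}$. It has a positive lens space surgery, and its genus $g_k$ satisfies $2g_k=kn(n-1)=sl(\delta^{kn+1})+1$. We identify $\CFK(T_k)$ with its staircase, so that the generators also form a basis of $\HFK(T_k)$.

\begin{lem}\label{lem:torusgens}
For $0\leq j\leq k$, there is an even generator $x_j^k$ of $\CFK(T_k)$ with
$$\gr(x^k_j)=\big(-kn(n-1)+2j(n-1),\ -2j\big).$$
It is the only non-zero element of $\CFK(T_k)$ in this bigrading.
\end{lem}
\begin{proof}
The Alexander polynomial is $t^{g_k}(1-t^{-1})\sum_st^{-s}$, where $s$ ranges over the semigroup generated by $n$ and $kn+1$. The elements of this semigroup up to $kn$ are $0,n,\dots,kn$. Hence $a_{2j}=g_k-jn$ for $j\leq k$, and $a_{2j+1}=g_k-jn-1$ for $j<k$. By \eqref{eq:stair},
$$\gr(z_{2j})=\big(-2j,\ -2g_k+2j(n-1)\big)\qquad\text{for }j\leq k.$$
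The generator $x_j^k=z_{2\ell-2j}$ at the other end of the staircase has the stated bigrading.

Now suppose $U^aV^bz_i$ has the same bigrading as $x_j^k$. By parity, $i$ is even. Both gradings of $z_i$ are at least those of $x_j^k$. But by \eqref{eq:stair}, $\gr_w$ strictly decreases along the even generators while $\gr_z$ strictly increases. So $z_i=x_j^k$ and $a=b=0$.
\end{proof}

\begin{subthm}\label{thm:torus}
Let $N\geq1$ and $\tau=\delta^{Nn+1}$. For $0\leq j\leq m$, the map $G_j^\tau:\HFK(T_N)\to\HFK(T_{N+m})$ sends $x_0^N$ to $x_j^{N+m}$.
\end{subthm}
\begin{proof}
We work over $\ff[U,V]$. By Lemmas \ref{lem:degree} and \ref{lem:torusgens}, the chain $G_j^\tau(x_0^N)$ has the bigrading of $x_j^{N+m}$. So it is either $x_j^{N+m}$ or zero.

Once $U$ and $V$ are inverted, the homology of a staircase is free of rank one and is generated by any even generator. In particular, $x_0^N$ is non-zero in this homology. By Theorem \ref{thm:tqft}(3), so is its image. Thus $G_j^\tau(x_0^N)=x_j^{N+m}$ on the chain level, and we finish by setting $U=V=0$.
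\end{proof}

\section{Arbitrary braids}\label{sec:general}

We now carry Theorem \ref{thm:torus} over to any braid with non-vanishing transverse invariant. For such a braid we know almost nothing about $\CFK$, and the class we follow need not lift to a cycle over $\ff[U,V]$. From here on we therefore work only with $\HFK$.

\begin{subthm}\label{thm:general}
Let $\alpha\in B_n$ close to a knot, and let $x\in\HFK(\widehat\alpha)$ be a homogeneous class with $\widehat\theta(\alpha)(x)=1$. Then $G_j^\alpha(x)\neq0$ for $0\leq j\leq m$.
\end{subthm}

\subsection{Commuting the bands with the handles}

Choose $N\geq1$ large enough that $P=\alpha^{-1}\delta\Delta^{2N}$ is a positive word. Then $\alpha P=\tau=\delta^{Nn+1}$. Decorate $\Sigma_P$ as in Theorem \ref{thm:theta}(3), and let $F_P:\HFK(\widehat\alpha)\to\HFK(T_N)$ be the induced map.

\begin{lem}\label{lem:extremal}
We have $F_P(x)=x_0^N$.
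\end{lem}
\begin{proof}
The class $F_P(x)$ is homogeneous, and $\widehat\theta(\tau)(F_P(x))=\widehat\theta(\alpha)(x)=1$. By Theorem \ref{thm:theta}(1), it is a non-zero class in bigrading $(-sl(\tau)-1,0)=(-Nn(n-1),0)$. By Lemma \ref{lem:torusgens}, the only such class is $x_0^N$.
\end{proof}

\begin{prop}\label{prop:square}
There is a linear map $F':\HFK(\widehat{\Delta^{2m}\alpha})\to\HFK(T_{N+m})$ such that
$$F'\circ G_j^\alpha=G_j^\tau\circ F_P\qquad\text{for }0\leq j\leq m.$$
\end{prop}
\begin{proof}
Stack $([0,1]\times S^3,\Sigma_P)$ and $(W,[0,1]\times T_N)$, in that order. The result is a decorated cobordism from $\widehat\alpha$ to $T_{N+m}$ whose underlying 4-manifold is a copy of $W$. By Theorem \ref{thm:tqft}(1), its map in the $\spinc$ structure $\sfk_j$ is $G_j^\tau\circ F_P$.

The decorated surface misses $[0,1]\times\nu$, and the 2-handles are attached inside $\nu$. We may therefore slide the attaching circles down through $[0,1]\times\nu$, until they lie below all the bands, without moving the surface. The same decorated cobordism now decomposes in the opposite order. First comes $(W,[0,1]\times\widehat\alpha)$, which ends at $\widehat{\Delta^{2m}\alpha}$. It is followed by a decorated surface in a product cobordism, from $\widehat{\Delta^{2m}\alpha}$ to $T_{N+m}$. Let $F'$ be the map of this second piece.

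The product has a unique $\spinc$ structure, and the slide does not change the classes $E_i$. So Theorem \ref{thm:tqft}(1) identifies the map of the whole cobordism in $\sfk_j$ with $F'\circ G_j^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:square}, Lemma \ref{lem:extremal} and Theorem \ref{thm:torus},
$$F'\big(G_j^\alpha(x)\big)=G_j^\tau\big(F_P(x)\big)=G_j^\tau(x_0^N)=x_j^{N+m}\neq0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Put $\alpha=\Delta^{-2m}\beta$. Its closure is a knot, because $\Delta^2$ is a pure braid. Since $\beta$ is $m$-twisted, there is a homogeneous class $x$ with $\widehat\theta(\alpha)(x)=1$, and $\gr(x)=(-sl(\alpha)-1,0)$.

By Theorem \ref{thm:general}, the class $G_j^\alpha(x)\in\HFK(K)$ is non-zero. By Lemma \ref{lem:degree} and the identity $sl(\beta)=sl(\alpha)+mn(n-1)$, its bigrading is
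$$\big(-sl(\beta)-1+2j(n-1),\ -2j\big).$$
The symmetry of $\HFK(K)$ gives a non-zero class with these two entries exchanged. That class has $M=-2j$ and
$$A=\tfrac12\big(-2j+sl(\beta)+1-2j(n-1)\big)=\tfrac{sl(\beta)+1}{2}-jn.\qedhere$$
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

For an $m$-twisted braid, the proof of Corollary \ref{cor:bounds} gives
$$r(K)\geq2m+1,\qquad 2g(K)\geq mn,\qquad th(K)\geq m(n-2).$$
The braid $\delta^{mn+1}$ is $m$-twisted, since $\delta$ is positive. For $n=2$ its closure attains equality in the first two bounds, and for $n=3$ it attains equality in the third.

Some twisting hypothesis is needed in Theorem \ref{thm:lspace}. Let $K$ be the $(2,3)$-cable of the right-handed trefoil, which is an L-space knot \cite{Hed}. Cabling $\sigma_1^3$ presents $K$ as the closure of a 4-braid with $c(\beta)=3/2$. However,
$$\Delta_K(t)=t^3-t^2+1-t^{-2}+t^{-3}$$
has third term $t^{g-3}$. So the constant 2 in Theorem \ref{thm:lspace} cannot be replaced by a number less than $3/2$. In fact $K$ has bridge index 4 by Schubert's theorem, so Remark \ref{rem:twisted} shows that it has no 1-twisted braid representative at all.

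Thus not every L-space knot has such a representative. On the other hand, by Remark \ref{rem:twisted}, knot Floer homology detects $T(2,2g+1)$ if and only if every knot with the same knot Floer homology has a 1-twisted representative. We have not been able to prove that it does.

\end{document}
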